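\documentclass[oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Autcent}{\operatorname{Autcent}}

\begin{document}

\title{On a family of finite $p$-groups with only central automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, Jain and Yadav found non-special $p$-groups with abelian automorphism group. They also found $p$-groups without abelian direct factors whose automorphisms are all central but do not all commute. We prove both of their theorems, with the same orders and exponents, from a single two-parameter family of groups. In this family the centrality of an automorphism is read off from three relations. The proof is short and uses no results on automorphisms from the literature.
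\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $G$ a finite $p$-group. We write $\Z(G)$, $\gamma_2(G)$ and $\Phi(G)$ for the center, the commutator subgroup and the Frattini subgroup of $G$. The automorphisms that act trivially on $G/\Z(G)$ are called \emph{central}, and they form a subgroup $\Autcent(G)$ of $\Aut(G)$. A non-abelian $G$ is \emph{special} if $\Z(G)=\gamma_2(G)=\Phi(G)$ and this subgroup is elementary abelian.

Non-abelian groups with abelian automorphism group go back to G. A. Miller \cite{Mi13}, whose example has order $64$. Special examples of odd order were given by H. Heineken and H. Liebeck \cite{HL74}, by D. Jonah and M. Konvisser \cite{JK75} and by M. Morigi \cite{Mo94}, among others. A. Mahalanobis \cite{Ma08} conjectured that for odd $p$ all examples are special. V. K. Jain and M. K. Yadav \cite{JY12} refuted this with the following theorem, of which Section 2 contains a new proof. (The survey \cite{KY17} points out that non-special examples of another kind already follow from \cite[Remark 2]{JK75}.)

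\begin{thma}
For every odd prime $p$ and every integer $n\ge 3$, there is a non-special $4$-generated group $G$ of order $p^{n+5}$ and exponent $p^n$ whose automorphism group is abelian of order $p^{n+10}$.
\end{thma}

Central automorphisms need not commute. Groups for which $\Aut(G)=\Autcent(G)$ is non-abelian were found by M. J. Curran \cite{Cu82} and J. J. Malone \cite{Ma84}, using abelian direct factors. S. P. Glasby \cite{Gl86} found such $2$-groups with no abelian direct factor, and I. Malinowska \cite[Problem 13]{Ma02} asked for the same when $p$ is odd. The second theorem of \cite{JY12} answers her question. We reprove it in Section 3.

\begin{thmb}
For every odd prime $p$ and every integer $n\ge 3$, there is a group $G$ of order $p^{n+7}$ and exponent $p^n$, having no non-trivial abelian direct factor, for which $\Aut(G)=\Autcent(G)$ is non-abelian.
\end{thmb}

The proofs in \cite{JY12} treat two families separately. For each, a system of about a dozen congruences in sixteen unknowns is derived and solved, and results of J. E. Adney and T. Yen \cite{AY65} then describe $\Autcent(G)$. The same method is used in \cite{JRY13}. A. Caranti \cite{Ca15} proposed to avoid such calculations by modifying known special groups with only central automorphisms; a short construction of such special groups is in \cite{Ca16}. R. D. Kitture and Yadav \cite{KY16} showed that his constructions with abelian automorphism group need a further hypothesis, and supplied one. These constructions do not yield the theorems above. The groups with $\Aut(G)$ abelian have at least five generators, and those with $\Aut(G)$ non-abelian have exponent $p^3$ and order at least $p^{12}$.

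We choose different groups $G(n,k)$, and obtain Theorems A and B as the cases $k=2$ and $k=3$. Modulo the center, three of the four generators are determined up to powers by element orders, class sizes and commutation. One relation then determines the fourth, and two more show that all the powers are trivial. This leaves no system of congruences to solve, and the results of Adney and Yen are not needed.

What is new here is the choice of relations and the resulting proof of Theorem \ref{central}. The tools are known. The additive description of the groups is due to R. Baer \cite{Ba38}. Locating generators by invariant properties before using the relations is the method of \cite{JK75}, and class sizes are used for this in \cite{KY16}. To our recollection, Morigi's group of order $p^7$ \cite{Mo94} has the same pattern of commuting generators as ours, with other power relations. Describing central automorphisms by homomorphisms goes back to \cite{AY65}. The two short computations that decide whether they commute follow \cite[Sections 4 and 6]{Ca15}, where raising the exponents in the power relations is credited to G. Zurek \cite{Zu82}.

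\section{The groups $G(n,k)$ and the case of abelian $\Aut(G)$}

Fix integers $n\ge k\ge 2$, and put $q=p^{k-1}$ and $r=p^{n-1}$. Consider the additive abelian group
\[
L=\gen{a}\oplus\gen{b}\oplus\gen{c}\oplus\gen{d},
\]
where $a,b,c,d$ have orders $p^k,\,p,\,p^k,\,p^n$ respectively. Its subgroup $W=\gen{qa,\,qc,\,rd}$ is elementary abelian of order $p^3$ and lies in $pL$. Define an alternating bilinear map $L/pL\times L/pL\to W$ on the basis $a,b,c,d$ by
\begin{equation}\label{rel}
\begin{gathered}
{[a,b]}=qa,\qquad [b,c]=qa+rd,\qquad [c,d]=qc,\\
[a,c]=[a,d]=[b,d]=0,
\end{gathered}
\end{equation}
and regard it as a bracket on $L$. The three non-zero brackets in \eqref{rel} form a basis of $W$, and $[W,L]=0$ because $W\subseteq pL$. Let $G=G(n,k)$ be the set $L$ with the product
\[
x\circ y=x+y+\tfrac12[x,y],
\]
where $\frac12$ is the inverse of $2$ modulo $p^n$. For $x,y\in L$, we write $x\equiv y$ when $x-y\in pL$.

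The first lemma is Baer's correspondence \cite{Ba38} for this example.

\begin{lemma}\label{baer}
$G$ is a group in which the $m$th power of $x$ is $mx$ and the commutator of $x$ and $y$ is $[x,y]$. The automorphisms of $G$ are exactly the additive automorphisms of $L$ that preserve the bracket.
\end{lemma}

\begin{proof}
Both ways of multiplying $x,y,z$ in this order give
\[
x+y+z+\tfrac12\big([x,y]+[x,z]+[y,z]\big).
\]
The identity is $0$, the inverse of $x$ is $-x$, and powers are multiples since $[x,x]=0$. Direct substitution gives $(-x)\circ(-y)\circ x\circ y=[x,y]$, and $x+y=x\circ y\circ(-\frac12[x,y])$. So the sum and the bracket are given by words in the group operations, and are preserved by $\Aut(G)$. The converse is clear from the definition of $\circ$.
\end{proof}

\begin{lemma}\label{structure}
{\rm (i)} $G$ has order $p^{n+2k+1}$ and exponent $p^n$, and $\Z(G)=\Phi(G)=pL$. In particular, $G$ is minimally generated by four elements.

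{\rm (ii)} If $[x,L]$ has order $p$, then $x$ is congruent modulo $pL$ to a non-zero multiple of $a$ or of $d$.
\end{lemma}

\begin{proof}
For $x=x_1a+x_2b+x_3c+x_4d$, the subgroup $[x,L]$ is spanned by
\begin{align*}
[x,a]&=-x_2[a,b], & [x,c]&=x_2[b,c]-x_4[c,d],\\
[x,d]&=x_3[c,d], & [x,b]&=x_1[a,b]-x_3[b,c].
\end{align*}
If $p\nmid x_2$, the two elements in the first row are independent. If $p\nmid x_3$, so are the two in the second row. Otherwise $[x,L]$ is spanned by $x_1[a,b]$ and $x_4[c,d]$. This proves (ii), and shows that $\Z(G)=pL$. The subgroup $pL$ is the set of $p$th powers and contains all commutators, so it is $\Phi(G)$; its index is $p^4$. The order and exponent of $G$ are those of $L$.
\end{proof}

Since $x\circ z=x+z$ for $z\in pL$, an automorphism $\varphi$ is central exactly when $\varphi(x)\equiv x$ for all $x$. By additivity it is enough to check this on $a,b,c,d$.

\begin{thm}\label{central}
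For all $n\ge k\ge2$, every automorphism of $G(n,k)$ is central.
\end{thm}

\begin{proof}
Let $\varphi\in\Aut(G)$. The elements of $L$ killed by $p$ form the subgroup $\gen{b}\oplus W$, so $\varphi(b)\equiv\beta b$ with $p\nmid\beta$. The subgroups $[a,L]$ and $[d,L]$ have order $p$, so Lemma \ref{structure}(ii) applies to $\varphi(a)$ and $\varphi(d)$. As $d$ commutes with $b$ and $a$ does not, we get
\[
\varphi(a)\equiv\alpha a,\qquad \varphi(d)\equiv\delta d,\qquad p\nmid\alpha\delta .
\]
As $c$ commutes with $a$, so does $\varphi(c)$. Hence $\varphi(c)$ has no $b$-component, say $\varphi(c)=\lambda a+\gamma c+\mu d$. We now apply $\varphi$ to the three non-zero brackets in \eqref{rel}.

From $qc=[c,d]$ we obtain
\[
\lambda\,qa+\gamma\,qc+\mu\,qd=\gamma\delta\,qc .
\]
Since $qa\ne0$ and $qd\ne0$, the prime $p$ divides $\lambda$ and $\mu$. Thus $\varphi(c)\equiv\gamma c$. In particular $p\nmid\gamma$, and the displayed equation gives $\delta\equiv1\pmod p$. Since $r$ kills $pL$, it follows that $\varphi(rd)=r\varphi(d)=rd$.

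From $qa=[a,b]$ we obtain $q\varphi(a)=\alpha\beta\,qa$. The $a$-component of the left side is $\alpha\,qa$. Hence $\beta\equiv1\pmod p$ and $\varphi(qa)=\alpha\,qa$.

From $qa+rd=[b,c]$ we now obtain
\[
\alpha\,qa+rd=\gamma\,(qa+rd).
\]
Hence $\alpha\equiv\gamma\equiv1\pmod p$. So $\varphi$ fixes $a,b,c,d$ modulo $pL$.
\end{proof}

Let $R$ be the set of additive maps $f\colon L\to pL$ with $f(W)=0$, so that $R$ may be identified with $\Hom(L/W,\,pL)$.

\begin{lemma}\label{ring}
$\Aut(G)=\{1+f\mid f\in R\}$. Two automorphisms $1+f$ and $1+g$ commute if and only if $fg=gf$.
\end{lemma}

\begin{proof}
By Lemma \ref{baer} and Theorem \ref{central}, every automorphism has the form $1+f$ with $f\colon L\to pL$ additive. Any such map $1+f$ is bijective, since $f^n(L)\subseteq p^nL=0$. Moreover $[x+f(x),\,y+f(y)]=[x,y]$, so $1+f$ preserves the bracket if and only if $f(W)=0$. The last assertion follows from $(1+f)(1+g)=1+f+g+fg$.
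\end{proof}

\begin{proof}[Proof of Theorem A]
Take $G=G(n,2)$ with $n\ge3$. By Lemma \ref{structure}, it is a $4$-generated group of order $p^{n+5}$ and exponent $p^n$. It is not special, because the central element $pd$ has order $p^{n-1}>p$.

The group $L/W$ is the direct sum of the cyclic groups generated by the images of $a,b,c,d$, of orders $p,p,p,r$. In $pL$, the elements killed by $p$ are those of $W$, and every element is killed by $r$. So a map $f\in R$ amounts to a free choice of $f(a),f(b),f(c)\in W$ and $f(d)\in pL$. By Lemma \ref{ring},
\[
|\Aut(G)|=|W|^3\,|pL|=p^9\,p^{n+1}=p^{n+10}.
\]

Let $f,g\in R$. Both $fg$ and $gf$ vanish on $a,b,c$, since $f$ and $g$ send these elements into $W$. As $pL=\gen{pd}+W$, there are integers $s,t$ with $f(d)\in ps\,d+W$ and $g(d)\in pt\,d+W$. Using $pW=0$, we find
\[
fg(d)=pt\,f(d)=p^2st\,d=ps\,g(d)=gf(d).
\]
Thus $fg=gf$, and $\Aut(G)$ is abelian.
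\end{proof}

\section{The case of non-abelian $\Aut(G)=\Autcent(G)$}

Only the value of $k$ changes.

\begin{proof}[Proof of Theorem B]
Take $G=G(n,3)$ with $n\ge3$. By Lemma \ref{structure}, it has order $p^{n+7}$ and exponent $p^n$. If $G=A\times H$ with $A$ abelian, then $A\le\Z(G)=\Phi(G)$, so $H=G$ and $A$ is trivial. Theorem \ref{central} gives $\Aut(G)=\Autcent(G)$.

Let $f$ and $g$ be the additive maps $L\to pL$ that vanish on $b,c,d$ and satisfy $f(a)=pa$ and $g(a)=pc$. Since $q=p^2$ kills $pa$ and $pc$, these maps are well defined and vanish on $W$, so they lie in $R$. Now
\[
gf(a)=p^2c\ne0,\qquad fg(a)=p\,f(c)=0 .
\]
By Lemma \ref{ring}, the automorphisms $1+f$ and $1+g$ do not commute.
\end{proof}

\end{document}
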